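\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\RR{{\mathcal R}}
\def\MM{{\mathcal M}}
\def\Diff{\mathrm{Diff}}

\title{A short proof of Dessai's theorem on moduli spaces of nonnegatively curved metrics in dimension $4k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dessai found, for every $k\geq 2$, infinitely many closed $(4k+1)$-manifolds with fundamental group $\Z_2$ whose moduli spaces of metrics of nonnegative sectional curvature and of positive Ricci curvature have infinitely many components. We give a short proof which needs neither $\eta$-invariants, $Spin^c$-structures, Postnikov towers, the slice theorem nor Ricci flow.
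\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{D22}.

Given a closed manifold $M$ and a curvature condition $C$, we write $\RR_C(M)$ for the space of metrics on $M$ satisfying $C$, with the $C^\infty$-topology. Its quotient $\MM_C(M):=\RR_C(M)/\Diff(M)$ by the pullback action is the \emph{moduli space} of such metrics.

Kreck and Stolz \cite{KS93} discovered $7$-manifolds for which $\MM_{Ric>0}$ has infinitely many path components. Examples for $\MM_{sec\geq0}$ followed in dimension $7$ in \cite{KPT05}, in all dimensions $4k+3\geq 7$ in \cite{DKT18}, and in dimension $5$ in \cite{DG21,GW22}. The remaining odd dimensions above $5$ were settled by Dessai.

\begin{theorem*}[Dessai \cite{D22}]
Let $k\geq2$. There is a sequence $M_1,M_2,\ldots$ of closed $(4k+1)$-manifolds with fundamental group $\Z_2$, no two of which have isomorphic integral cohomology, such that both $\MM_{sec\geq0}(M_i)$ and $\MM_{Ric>0}(M_i)$ have infinitely many connected components, and hence infinitely many path components.
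\end{theorem*}

In \cite{D22} the theorem is stated for path components. Belegradek and Gonz\'alez-\'Alvaro \cite{BG22} passed to connected components by a further Ricci flow argument. The proof below gives this version directly. Many more examples for positive Ricci curvature appear in \cite{D25}, where dimension $4k+1$ is again treated with $\eta$-invariants.

We take over from \cite{D22} the manifolds, the disk bundles bounding their universal covers together with their submersion metrics, the characteristic number which separates components, and the use of the surgery sequence. No result of \cite{D22} is assumed. The proof differs in four places.
\begin{enumerate}
\item We regard the manifolds as bundles over $S^2$ with a fixed lens space $L$ as fiber, a familiar description for quotients of this kind (compare \cite{WZ90}). The homotopy type is then determined by one map $S^1\times L\to L$, for which there are finitely many possibilities up to homotopy. This replaces the stage-by-stage analysis of Postnikov towers.
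\item To compare two metrics we glue the two disk bundles, following the idea behind the relative index of Gromov and Lawson \cite{GL83}. We then apply the fixed point formula to an involution of the resulting \emph{closed} spin manifold. Index theory with boundary is not needed, nor do we have to keep track of orientations or $Spin^c$-structures.
\item The characteristic number is controlled by reading off a leading coefficient, instead of by a residue computation.
\item A classical conformal change (see \cite{KW75}, \cite[Section 3]{M12}) gives a locally constant function on the moduli space. This replaces Ebin's slice theorem and the Ricci flow theorem of B\"ohm and Wilking.
\end{enumerate}

The manifolds are introduced in Section \ref{family}. Section \ref{finite} treats their diffeomorphism types and Section \ref{curvature} their curvature. The gluing argument is given in Section \ref{gluing}, and the number it produces is studied in Section \ref{computation}. Section \ref{final} assembles the proof.

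\section{A family of lens space bundles}\label{family}

Fix $k\geq2$. The torus $T^2$ acts freely on $P:=S^3\times S^{4k-1}\subset\C^2\times\C^{2k}$ by
$$(\lambda,\mu)(x,y):=\bigl(\lambda x,(\lambda\mu y_1,\mu y_2,\ldots,\mu y_{2k})\bigr).$$
The quotient $B:=P/T^2$ is a $\C P^{2k-1}$-bundle over $\C P^1$, so it is simply connected and of dimension $4k$. For $s,t\in\Z$ let $T^2$ act on $\C$ by $(\lambda,\mu)z:=\mu^s\lambda^tz$. The line bundle $(P\times\C)/T^2\to B$ has first Chern class $su+tv$, where $u$ and $v$ are the classes belonging to the characters $\mu$ and $\lambda$. Here $v$ is pulled back from a generator of $H^2(\C P^1;\Z)$, and $u$ restricts to a generator of $H^2(\C P^{2k-1};\Z)$. For a suitable orientation of $B$ we therefore have
\begin{equation}\label{uv}
v^2=0\qquad\text{and}\qquad\int_Bu^{2k-1}v=1.
\end{equation}

\begin{defn}
Let $s>0$ be even and let $t$ be coprime to $s$. With $D^2\subset\C$ the unit disk, put
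$$W_{s,t}:=(P\times D^2)/T^2,\qquad \overline M_{s,t}:=\partial W_{s,t},\qquad M_{s,t}:=\overline M_{s,t}/\tau,$$
where $\tau$ is the involution of $W_{s,t}$ induced by $z\mapsto-z$.
\end{defn}

The fixed point set of $\tau$ is the zero section $B$, whose normal bundle has Euler class $su+tv$. In particular $\tau$ acts freely on the boundary, and $M_{s,t}$ is a closed manifold of dimension $4k+1$.

\begin{lemma}\label{spin}
$W_{s,t}$ and $\overline M_{s,t}$ are simply connected, and $W_{s,t}$ is spin. The manifold $M_{s,t}$ is orientable and has fundamental group $\Z_2$.
\end{lemma}

\begin{proof}
The disk bundle $W_{s,t}$ is homotopy equivalent to $B$. The group $\pi_1(\overline M_{s,t})$ is the cokernel of $\pi_1(T^2)\to\pi_1(P\times S^1)$, which is $\Z/(s\Z+t\Z)=0$. Since $\tau$ belongs to a circle action, it preserves orientation. This gives the assertions on $M_{s,t}$.

The normal bundle of $P\times D^2$ in $\C^2\times\C^{2k}\times\C$ and the tangent bundle along the orbits are equivariantly trivial. Hence $TW_{s,t}$ is stably isomorphic to the bundle associated to the $T^2$-representation $\C^2\oplus\C^{2k}\oplus\C$. This bundle has first Chern class
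$$2v+(2ku+v)+(su+tv)=(2k+s)u+(3+t)v.$$
As $s$ is even and $t$ is odd, $w_2(W_{s,t})=0$.
\end{proof}

Let $L:=S^{4k-1}/\Z_{2s}$ be the standard lens space. Note that it does not depend on $t$.

\begin{lemma}\label{lens}
\begin{enumerate}
\item $M_{s,t}$ is homeomorphic to $L\cup_{\alpha_t}(D^2\times L)$ for a map $\alpha_t:S^1\times L\to L$ with $\alpha_t(1,\cdot)=\mathrm{id}_L$.
\item $H^{4j}(M_{s,t};\Q)=0$ for all $j>0$, and $H^4(M_{s,t};\Z)$ has order $4s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $\zeta:=z^2$ we have $M_{s,t}=(S^3\times S^{4k-1}\times S^1)/T^2$, where $T^2$ multiplies $\zeta$ by $\mu^{2s}\lambda^{2t}$. The $\mu$-circle acts trivially on $S^3$. Normalizing $\zeta$ to $1$ identifies the quotient of $S^{4k-1}\times S^1$ by this circle with $L$. Thus $M_{s,t}=(S^3\times L)/S^1$, where the $\lambda$-circle acts on $S^3$ by the Hopf action and on $L$ by an action depending on $t$. The map
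$$D^2\times L\to M_{s,t},\qquad(w,l)\mapsto\bigl[(w,\sqrt{1-|w|^2}),l\bigr],$$
takes the interior bijectively onto the complement of the fiber $\{[(1,0),l]\mid l\in L\}\cong L$. It takes the boundary to this fiber by $\alpha_t(w,l):=w^{-1}\cdot l$. This proves the first part.

By excision $H^i(M_{s,t},L)\cong H^{i-2}(L)$. Since $L$ is a rational homology sphere, the rational cohomology of $M_{s,t}$ vanishes outside the degrees $0,2,4k-1,4k+1$. Since $\dim L\geq7$, we have $H^3(L;\Z)=0$, and the sequence of the pair contains
$$0\to H^2(L;\Z)\to H^4(M_{s,t};\Z)\to H^4(L;\Z)\to0.$$
Both outer groups are isomorphic to $\Z_{2s}$.
\end{proof}

\section{Finiteness of diffeomorphism types}\label{finite}

We use twice the following basic fact of obstruction theory (see \cite[Chapter V]{W78}).
\begin{itemize}
\item[$(*)$] Let $(K,A)$ be a finite CW pair and $Y$ a connected simple space. If $H^i(K,A;\pi_i(Y))$ is finite for all $i\geq1$, then the extensions to $K$ of a given map $A\to Y$ fall into finitely many homotopy classes.
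\end{itemize}
Indeed, if extensions agree on the $(i-1)$-skeleton, then their homotopy classes rel $A$ on the $i$-skeleton are determined by their difference classes in $H^i(K,A;\pi_i(Y))$.

\begin{proposition}\label{finiteness}
For fixed $s$, the manifolds $M_{s,t}$ represent finitely many diffeomorphism types.
\end{proposition}

\begin{proof}
\emph{Homotopy types.} The space $L$ is simple, because its fundamental group is abelian and the deck transformations of $S^{4k-1}$ are homotopic to the identity. The groups
$$H^i(S^1\times L,\{1\}\times L;\pi_i(L))\cong H^{i-1}(L;\pi_i(L))$$
are finite, since $\pi_i(L)$ is finite for $i\neq4k-1$ and $H^{4k-2}(L;\Z)\cong\Z_{2s}$. By $(*)$ the maps $\alpha_t$ fall into finitely many homotopy classes. Homotopic attaching maps give homotopy equivalent spaces. So the $M_{s,t}$ represent finitely many homotopy types by Lemma \ref{lens}.

\emph{Diffeomorphism types.} It remains to see that the smooth structure set $\mathcal S(M)$ of each $M=M_{s,t}$ is finite. Here we argue as in \cite{D22}. All homotopy equivalences to $M$ are simple, since $\mathrm{Wh}(\Z_2)=0$. By the surgery exact sequence, the nonempty fibers of $\mathcal S(M)\to[M,G/O]$ are orbits of the oriented Wall group $L_{4k+2}(\Z_2)\cong\Z_2$ \cite[Chapter 10 and Theorem 13A.1]{W70}. The space $G/O$ is simply connected, and $\pi_i(G/O)$ is finitely generated for all $i$ and finite unless $4$ divides $i$. Hence $[M,G/O]$ is finite by Lemma \ref{lens} and $(*)$, applied with $A$ a point.
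\end{proof}

\section{Curvature of the quotient metrics}\label{curvature}

Give the two factors of $P$ their unit round metrics. Give $D^2$ a rotationally symmetric metric of nonnegative curvature which is cylindrical near the boundary. Then $T^2$ acts isometrically on $P\times D^2$, and $W_{s,t}$ inherits a submersion metric $h_{s,t}$. This metric is $\tau$-invariant and a product near the boundary. Its restriction to $\overline M_{s,t}$ is the submersion metric coming from $P\times\partial D^2$, and it descends to a metric $g_{s,t}$ on $M_{s,t}$.

\begin{lemma}\label{metrics}
The metric $h_{s,t}$ has $scal>0$. The metric $g_{s,t}$ has $sec\geq0$ and $Ric>0$.
\end{lemma}

\begin{proof}
Let $Z$ be $D^2$ or $\partial D^2$. By O'Neill's formula \cite{ON66}, the submersion $P\times Z\to(P\times Z)/T^2$ does not decrease the curvature of horizontal planes. So the quotient has $sec\geq0$.

Let $U=(U_1,U_2,U_3)$ be a horizontal vector of $S^3\times S^{4k-1}\times Z$ with $U_i\neq0$ for some $i\in\{1,2\}$. Choose a unit vector $V$ tangent to the $i$-th factor and orthogonal to $U_i$ and to the orbit. This is possible: we impose two linear conditions for $S^3$, on which $T^2$ acts through a circle, and at most three for $S^{4k-1}$. Then $V$ is horizontal, $V\perp U$, and $R(U,V,V,U)=|U_i|^2>0$. Hence the image of $U$ has positive Ricci curvature.

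For $Z=D^2$ such a vector $U$ exists at every point for dimensional reasons, so $scal>0$. For $Z=\partial D^2$ every nonzero horizontal vector is of this kind, because $s\neq0$ implies that the direction of $\partial D^2$ is not orthogonal to the orbit. So $Ric>0$.
\end{proof}

\section{Gluing and the fixed point formula}\label{gluing}

The index theory we need is the following classical statement.

\begin{theorem}[Lichnerowicz, Atiyah--Singer]\label{index}
Let $X$ be a closed simply connected spin manifold of even dimension with a metric of positive scalar curvature. Let $\tau$ be an isometric involution whose fixed point set consists of oriented components $F_1,\ldots,F_r$, $r\geq 1$, of codimension two, with normal Euler classes $e_1,\ldots,e_r$. Then, for suitable signs,
$$\sum_{j=1}^r\pm\int_{F_j}\frac{\hat{\mathcal A}(F_j)}{\cosh(e_j/2)}=0.$$
\end{theorem}

Indeed, $\tau$ preserves the orientation and therefore lifts to the unique spin structure. The $G$-spin theorem (\cite{AS68,AH70}, \cite[III, \S14]{LM89}) expresses the equivariant index of the Dirac operator at this lift as
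$$\sum_j\pm\int_{F_j}\frac{\hat{\mathcal A}(F_j)}{2\sinh((e_j+i\pi)/2)},$$
and $\sinh((e_j+i\pi)/2)=i\cosh(e_j/2)$. The index vanishes because positive scalar curvature excludes harmonic spinors \cite[II, \S8]{LM89}.

The term belonging to the zero section $B\subset W_{s,t}$ is
$$a(s,t):=\int_B\frac{\hat{\mathcal A}(B)}{\cosh((su+tv)/2)}\in\Q .$$

\begin{proposition}\label{separate}
Let $\Phi:M_{s,t}\to M_{s,t'}$ be any diffeomorphism. If $g_{s,t}$ and $\Phi^*g_{s,t'}$ lie in the same path component of $\RR_{scal>0}(M_{s,t})$, then $|a(s,t)|=|a(s,t')|$.
\end{proposition}

\begin{proof}
A smooth path between the two metrics, constant near its ends and traversed slowly enough, defines a metric of positive scalar curvature on $M_{s,t}\times[0,R]$ which is a product near the boundary \cite[Lemma 3]{GL80}. Lift it to $\overline M_{s,t}\times[0,R]$. Also lift $\Phi$ to a diffeomorphism $\overline\Phi:\overline M_{s,t}\to\overline M_{s,t'}$ of the universal covers. It commutes with $\tau$, the only nontrivial deck transformation. By Lemma \ref{metrics}, the metrics on the three pieces of the closed manifold
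$$X:=W_{s,t}\ \cup\ \bigl(\overline M_{s,t}\times[0,R]\bigr)\ \cup_{\overline\Phi}\ W_{s,t'}$$
combine to a metric of positive scalar curvature, and the involutions combine to an isometric involution. Its fixed point set consists of the two zero sections.

By Lemma \ref{spin} and van Kampen's theorem, $X$ is simply connected. Since $H^1(\overline M_{s,t};\Z_2)=0$, the Mayer--Vietoris sequence shows that $H^2(X;\Z_2)$ injects into $H^2(W_{s,t};\Z_2)\oplus H^2(W_{s,t'};\Z_2)$. Both disk bundles are spin, so $w_2(X)=0$. Theorem \ref{index} now gives $a(s,t)\pm a(s,t')=0$.
\end{proof}

\section{Growth of the fixed point term}\label{computation}

\begin{proposition}\label{growth}
If $s$ is sufficiently large, then $|a(s,t)|\to\infty$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Write $\varphi(x):=1/\cosh(x/2)=\sum_{j\geq0}c_jx^{2j}$. No $c_j$ vanishes, because $\varphi(2ix)=\sec x$ and the even Taylor coefficients of $\sec$ are positive (use $\sec'=\sec\cdot\tan$, $\tan'=\sec^2$ and induction). Since $v^2=0$, we have $\varphi(su+tv)=\varphi(su)+t\,\varphi'(su)\,v$. Hence $a(s,t)$ is an affine function of $t$ with slope
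$$\int_B\hat{\mathcal A}(B)\,\varphi'(su)\,v=\sum_{j=1}^k2j\,c_j\,s^{2j-1}\int_B\hat{\mathcal A}(B)\,u^{2j-1}v.$$
This is a polynomial in $s$. By (\ref{uv}) its leading coefficient is $2k\,c_k\neq0$. So the slope is nonzero for large $s$.
\end{proof}

\section{Proof of the main theorem}\label{final}

For a closed connected manifold $M$ of dimension $n\geq3$, let $\RR^*(M)$ be the space of metrics whose scalar curvature is nonnegative and not identically zero. We write $\pi_0$ for the set of path components.

\begin{lemma}\label{conformal}
There is a locally constant $\Diff(M)$-equivariant map $\kappa:\RR^*(M)\to\pi_0(\RR_{scal>0}(M))$ which sends each metric of positive scalar curvature to its own path component.
\end{lemma}

\begin{proof}
Let $g\in\RR^*(M)$ have scalar curvature $S$, with mean value $\overline S>0$. For a positive function $f$, the metric $f^{4/(n-2)}g$ has positive scalar curvature if and only if
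$$c\,\Delta f+Sf>0,\qquad\text{where } c=\tfrac{4(n-1)}{n-2}\text{ and }\Delta=d^*d.$$
The positive solutions of this inequality form a convex set. To see that it is nonempty, solve $c\,\Delta f=\overline S-S$, which is possible since the right side has mean zero. After adding a constant we have $f\geq1$, and then $c\,\Delta f+Sf=\overline S+S(f-1)>0$.

So the metrics of positive scalar curvature conformal to $g$ lie in exactly one path component $\kappa(g)$. This description shows that $\kappa$ is equivariant. The space $\RR_{scal>0}(M)$ is open in the Fr\'echet space of symmetric $2$-tensors, so its path components are open. For $g'$ near $g$ we therefore have $f^{4/(n-2)}g'\in\kappa(g)$, that is, $\kappa(g')=\kappa(g)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix an even $s$ large enough for Proposition \ref{growth}. By Propositions \ref{finiteness} and \ref{growth} there are integers $t_1<t_2<\cdots$ coprime to $s$ such that the manifolds $M_{s,t_l}$ are all diffeomorphic to one manifold $M$ and the numbers $|a(s,t_l)|$ are pairwise distinct. Pull back $g_{s,t_l}$ to a metric $g_l$ on $M$. By Proposition \ref{separate}, the $g_l$ represent pairwise distinct elements of the set
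$$\Pi:=\pi_0(\RR_{scal>0}(M))/\Diff(M).$$

Let $C$ be either of the conditions $sec\geq0$ and $Ric>0$. Then $g_l\in\RR_C(M)$ by Lemma \ref{metrics}. Moreover $\RR_C(M)\subset\RR^*(M)$: a metric with $sec\geq0$ and $scal\equiv0$ is flat, which is impossible since the universal cover of $M$ is compact. Lemma \ref{conformal} thus gives a continuous $\Diff(M)$-invariant map from $\RR_C(M)$ to the discrete set $\Pi$ with infinite image. By the definition of the quotient topology it descends to a continuous map $\MM_C(M)\to\Pi$. Hence $\MM_C(M)$ has infinitely many connected components.

Finally, $\pi_1(M)\cong\Z_2$ and $|H^4(M;\Z)|=4s^2$ by Lemmas \ref{spin} and \ref{lens}. Letting $s$ run through the large even integers gives the required sequence of manifolds.
\end{proof}

\end{document}
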